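\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Generic isometries of ultrametric spaces]{A short proof of Malicki's theorem on generic isometries of ultrametric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{(primary) 54H15, (secondary) 03E15, 22F50}

\begin{abstract}
Malicki characterized the Polish ultrametric spaces $X$ for which $\Iso(X)$ has arbitrarily small open subgroups with ample generics, and proved that in all other cases no open subgroup of $\Iso(X)$ has a comeager conjugacy class. We give a short, self-contained proof of both statements, based on involutions that exchange two balls.
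\end{abstract}

\maketitle

\section{Introduction}

This note is about conjugacy in the isometry group $\Iso(X)$ of a Polish ultrametric space $X$, taken with the pointwise convergence topology.

A Polish group $H$ is said to have \emph{ample generics} if, for each $n\geq 1$, simultaneous conjugation has a comeager orbit in $H^n$. The notion goes back to Hodges, Hodkinson, Lascar and Shelah \cite{HHLS}. Kechris and Rosendal \cite{KeRo} showed that it implies automatic continuity of homomorphisms into separable groups, and Solecki \cite{So} established it for the rational Urysohn space.

For ultrametric spaces, Malicki \cite[Theorem 5.12]{Ma} found a dichotomy. Call a group of isometries \emph{extremal} if each of its orbits on balls is either infinite or a single ball. If the stabilizer of every finite family of balls contains an extremal stabilizer of another such family, then $\Iso(X)$ has a basis at the identity made of open subgroups with ample generics. If not, then none of its open subgroups has even a comeager conjugacy class. We know of no other proof of this theorem. For the rational ultrametric Urysohn space, a brief derivation of ample generics is outlined in the introduction of \cite{BKKM}; it relies on the extension lemma of \cite{Ma} and on the canonical amalgamation available in that space.

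We prove the whole dichotomy (Theorem \ref{th:main}) using one kind of isometry, a \emph{swap} of two balls. As in \cite{HHLS,KeRo,Ma}, ample generics come from extending partial isometries and then amalgamating them. The savings are in the individual steps.

The extension property follows from an induction that folds one ball onto another (Lemma \ref{le:fold}). Merging two points in order to reduce the size of a set is already a feature of \cite[Lemma 4.2]{Ma}. Here we only have to move one point at a time, so the case analysis and the auxiliary graphs of that proof disappear.

Amalgamation is reduced to the formula $d(x,hy)=\max\{d(x,y),\rho(y)\}$, where $h$ is a product of disjoint swaps and $\rho$ is an invariant function (Lemma \ref{le:copy}). This replaces the sequence of results \cite[5.3--5.7]{Ma}. The invariant extremal families of \cite[Lemma 5.2]{Ma} are replaced by the remark that extremal groups generate an extremal group. Generic tuples then come from a general Baire category criterion, with no inductive construction and no passage to a countable subspace.

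For the negative half we keep Malicki's idea of using the sign of a permutation. In place of the tree construction, K\"onig's lemma and the three cases of \cite[Theorems 5.9 and 5.10]{Ma}, we take a largest family of disjoint swaps (Theorem \ref{th:neg}).

No result of \cite{Ma} is used in the proofs.

\section{Terminology and basic facts}

Throughout, $(X,d)$ is a Polish ultrametric space and $G=\Iso(X)$. The inequality $d(x,z)\leq\max\{d(x,y),d(y,z)\}$ gives
\begin{equation}\label{eq:iso}
d(x,y)<d(y,z)\ \Longrightarrow\ d(x,z)=d(y,z).
\end{equation}
Put $B(x,r)=\{y\in X: d(x,y)<r\}$ for $r\in[0,\infty]$. When $0<r<\infty$, this set is a \emph{ball} of radius $r$. Any point of a ball can serve as its center, so two balls that meet are nested, and they are equal if they have the same radius.

For a family $\cA$ of subsets of $X$, its \emph{stabilizer} is
\[ G_\cA=\{g\in G: g[A]=A \text{ for all } A\in\cA\}. \]
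We write $G_Z$ for the setwise stabilizer of a single set $Z$. An isometry $g$ preserves $B(x,r)$ exactly when $d(x,gx)<r$. Hence the stabilizers of finite families of balls are open and form a neighborhood basis at the identity. Also, if $B\subseteq B'$ are balls, then $G_B\leq G_{B'}$.

We use the vocabulary of \cite{Ma}. An \emph{FD family} is a finite, pairwise disjoint family of balls, and $\BB'$ \emph{strengthens} $\BB$ if $G_{\BB'}\leq G_\BB$. The minimal members of any finite family of balls form an FD family with the same stabilizer, so disjointness can always be arranged. A subgroup $N\leq G$ is \emph{extremal} if it preserves every ball whose $N$-orbit is finite. The space $X$ has the \emph{$\BB$-extremality property} if $G_\BB$ is extremal.

Let $g\in G$, $x\in X$, $r=d(x,gx)$, and $B=B(x,r)$. The sets $B$ and $g[B]$ are disjoint. The \emph{swap of $g$ at $x$} is the map
\[
g_x(z)=\begin{cases} gz & \text{if } z\in B,\\ g^{-1}z & \text{if } z\in g[B],\\ z & \text{otherwise.}\end{cases}
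\]
By \eqref{eq:iso}, every point of $B$ is at distance $r$ from every point of $g[B]$, and a point outside $B\cup g[B]$ is equidistant from all points of this union. Thus $g_x$ is an isometry. It satisfies $g_x^2=\Id$ and $g_x(x)=gx$, and its \emph{support}, the set of points it moves, is $B\cup g[B]$. If $gx=x$, then $g_x=\Id$. A conjugate of a swap is a swap. Finally, $g_x$ preserves every set that $g$ preserves, so for any family $\cA$,
\begin{equation}\label{eq:swap}
g\in G_\cA\ \Longrightarrow\ g_x\in G_\cA .
\end{equation}

\section{Ample generics}

Suppose a group $H$ acts on a space $P$. We say that $V\subseteq H$ is \emph{topologically transitive on} an open set $O\subseteq P$ if $V.U'\cap U\neq\emptyset$ for all non-empty open $U,U'\subseteq O$. The following criterion is due to Rosendal; see \cite[Proposition 3.2]{BMT}. We recall the argument.

\begin{lemma}\label{le:baire}
Let a Polish group $H$ act continuously on a non-empty Polish space $P$, and be topologically transitive on $P$. Suppose that for every neighborhood $V$ of the identity, every non-empty open $O\subseteq P$ contains a non-empty open $O'$ on which $V$ is topologically transitive. Then there is a comeager orbit.
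\end{lemma}

\begin{proof}
Fix $V$, and let $O'$ be as in the statement. For each non-empty basic open $U\subseteq O'$, the points $p$ such that $V.p$ meets $U$ form a dense open subset of $O'$. So $V.p$ is dense in $O'$ for comeager many $p\in O'$. The union of all such sets $O'$ is dense, so $V.p$ is somewhere dense for comeager many $p\in P$. Letting $V$ run through a countable basis, we find $p$ such that $V.p$ is somewhere dense for every $V$.

If $H.p$ were covered by countably many closed nowhere dense sets, the Baire category theorem in $H$ would put some $hV.p$ inside one of them, which is impossible. So $H.p$ is non-meager. It is analytic, hence has the Baire property, and is therefore comeager by the topological zero-one law \cite[8.46]{Ke}.
\end{proof}

\section{Extending partial isometries}

For $H=G$ the next lemma is known; see \cite[Lemma 4.4]{MaSo} and \cite[Theorem 1]{DLPS}. The proof is essentially that of \cite{DLPS}.

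\begin{lemma}\label{le:ext}
Let $H=G_\cA$ for a family $\cA$ of subsets of $X$. Let $Y\subseteq X$ be finite, and let $p:Y\to X$ preserve distances and satisfy $p(y)\in H.y$ for all $y\in Y$. Then some element of $H$ extends $p$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$, the empty case being trivial. Fix $y\in Y$. By the inductive hypothesis, after composing $p$ with an element of $H$ we may assume that $p$ fixes each point of $Y\setminus\{y\}$. Choose $g\in H$ with $gy=p(y)$. Every $z\in Y\setminus\{y\}$ is equidistant from $y$ and $gy$, so it lies outside the support of $g_y$. Thus $g_y$ extends $p$, and $g_y\in H$ by \eqref{eq:swap}.
\end{proof}

\begin{lemma}\label{le:fold}
Every finite $Y\subseteq X$ is contained in a finite $Z\subseteq X$ such that any two points of $Y$ in the same $G$-orbit are in the same $G_Z$-orbit.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. If no two points of $Y$ share a $G$-orbit, take $Z=Y$. Otherwise choose $y\in Y$ and $g\in G$ with $gy\in Y$ so that $r=d(y,gy)$ is as large as possible. Let $t=g_y$ and $C=B(gy,r)$. Define the folding map $f:X\to X\setminus C$ by
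\[ f(x)=tx \ \text{ for } x\in C, \qquad f(x)=x \ \text{ for } x\notin C. \]
Since $f(gy)=f(y)$, the set $f[Y]$ is smaller than $Y$. Let $Z'$ be given by the inductive hypothesis for $f[Y]$, and put $Z=f^{-1}[Z']$. This set is finite, contains $Y$, and coincides with $Z'$ outside $C$. As $f\circ t=f$, we have $t\in G_Z$. So $x$ and $f(x)$ always lie in the same $G_Z$-orbit.

Let $u,v\in Y$ be in the same $G$-orbit. Then so are $u'=f(u)$ and $v'=f(v)$, and hence $ku'=v'$ for some $k\in G_{Z'}$. We have $d(u',v')\leq r$, because $d(u,v)\leq r$ and $f$ moves points by at most $r$. Since $C$ is a ball of radius $r$ containing neither $u'$ nor $v'$, the swap $k_{u'}$ is the identity on $C$. It preserves $Z'$ by \eqref{eq:swap}, so it preserves $Z$. Thus $u,u',v',v$ all lie in one $G_Z$-orbit.
\end{proof}

\begin{corollary}\label{co:fin}
Let $U\subseteq G^n$ be non-empty and open, and let $Y\subseteq X$ be finite. There are $\bar g=(g_1,\dots,g_n)\in U$ and a finite $Z\supseteq Y$ such that each $g_i$ preserves $Z$, and every tuple in $G^n$ that agrees with $\bar g$ on $Z$ belongs to $U$.
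\end{corollary}

\begin{proof}
Pick $\bar f\in U$, and enlarge $Y$ so that every tuple agreeing with $\bar f$ on $Y$ is in $U$. Apply Lemma \ref{le:fold} to $Y\cup\bigcup_i f_i[Y]$ to get $Z$. By Lemma \ref{le:ext}, each $f_i\upharpoonright Y$ extends to some $g_i\in G_Z$.
\end{proof}

\section{Main results}

We first move a finite set to a copy whose distances from the original are unaffected by the relevant isometries.

\begin{lemma}\label{le:copy}
Let $N\leq G$ be extremal, and let $K\leq G$ normalize $N$ and preserve a finite set $Z$. There is a product $h$ of swaps of elements of $N$ such that
\[ d(ax,hby)=d(x,hy) \]
for all $x,y\in Z$ and all $a,b\in K$ with $aN=bN$.
\end{lemma}

\begin{proof}
It suffices to find $h$ and a $K$-invariant function $\rho:Z\to[0,\infty)$ such that, for $x,y\in Z$,
\begin{enumerate}
\item[(a)] $d(x,y)\leq\rho(y)$ whenever $x\in N.y$;
\item[(b)] $d(x,hy)=\max\{d(x,y),\rho(y)\}$.
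\end{enumerate}
Indeed, $ay$ and $by$ lie in the same $N$-orbit, so $d(ay,by)\leq\rho(by)=\rho(y)$, and therefore
\[ d(ax,hby)=\max\{d(ax,by),\rho(y)\}=\max\{d(ax,ay),\rho(y)\}=d(x,hy). \]

For $y\in X$ let
\[ s(y)=\sup\{d(y,uy):u\in N\}\in[0,\infty]. \]
By \eqref{eq:iso}, if one of $d(x,ux)$, $d(y,uy)$ exceeds $d(x,y)$, then the two are equal. Hence $d(x,y)<s(y)$ implies that $s(x)=s(y)$, and that the supremum is attained for $x$ exactly when it is attained for $y$. So the non-empty sets $B(y,s(y))$, which we call \emph{cells}, partition the set of points moved by $N$. Call a cell \emph{sharp} if the supremum is attained for its points. The groups $N$ and $K$ permute the cells, preserving $s$ and sharpness.

\medskip

\emph{The function $\rho$.} For each cell $D$ meeting $Z$, choose $y_D\in Z\cap D$ and $u_D\in N$ so that the number $r_D=d(y_D,u_Dy_D)$ exceeds all distances in $Z\cap D$, and equals $s(y_D)$ if $D$ is sharp. This can be done because these finitely many distances are less than $s(y_D)$. If $(y,u)$ is such a choice for $D$ and $k\in K$, then $(ky,kuk^{-1})$ is such a choice for $k[D]$, and it gives the same number. So we can make $r_D$ constant on each $K$-orbit of cells. Put $\rho=r_D$ on $Z\cap D$, and $\rho=0$ at the points of $Z$ fixed by $N$.

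Condition (a) is immediate if $y$ is fixed by $N$ or lies in a sharp cell, as then $\rho(y)=s(y)$. Otherwise $d(x,y)<s(y)$, so $x$ lies in the cell of $y$, and $d(x,y)<\rho(y)$.

\medskip

\emph{The isometry $h$.} The swap $t_D$ of $u_D$ at $y_D$ exchanges the ball $B_D=B(y_D,r_D)$, which contains $Z\cap D$, with $C_D=u_D[B_D]$. If $D$ is not sharp, then both balls lie in $D$, and so $C_D$ is disjoint from $Z$. If $D$ is sharp, then $D=B_D$ is a ball moved by $N$, so by extremality there are infinitely many cells $u[D]$, $u\in N$. Moreover, $d(y_D,uy_D)=r_D$ whenever $u[D]\neq D$. Thus, without changing $\rho$, we can choose $u_D$ for the sharp cells $D$ so that the cells $C_D$ are distinct and disjoint from $Z$.

The swaps $t_D$ now have pairwise disjoint supports, all contained in cells. Let $h$ be their product. For $x,y\in Z$ we have $d(y,hy)=\rho(y)$. We also have $d(x,hy)\geq\rho(y)$, because $B(hy,\rho(y))$ is either empty or one of the $C_D$. These two facts and the ultrametric inequality give (b).
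\end{proof}

From now on, $G$ and its subgroups act on $G^n$ by simultaneous conjugation.

\begin{lemma}\label{le:trans}
Let $W=G_\cA$ for a family $\cA$ of subsets of $X$, let $N\leq W$ be open and extremal, and let $g_1,\dots,g_n\in G$ normalize $N$. Then $W$ is topologically transitive on $g_1N\times\dots\times g_nN$.
\end{lemma}

\begin{proof}
Let $U,U'$ be non-empty open subsets of this product. Corollary \ref{co:fin}, applied to $U\times U'$, gives $\bar a\in U$, $\bar b\in U'$ and a finite set $Z$ preserved by all $a_i$ and $b_i$, such that a tuple agreeing on $Z$ with $\bar a$ (respectively $\bar b$) lies in $U$ (respectively $U'$). The group $K$ generated by the $a_i$ and $b_i$ normalizes $N$, and $a_iN=b_iN$. Let $h$ be given by Lemma \ref{le:copy}; then $h\in W$ by \eqref{eq:swap}. For each $i$, the assignment
\[ x\mapsto a_ix, \qquad hy\mapsto hb_iy \qquad (x,y\in Z) \]
preserves distances. In particular, it is a well-defined map on $Z\cup h[Z]$. It keeps each point in its $G$-orbit, so by Lemma \ref{le:ext} it extends to some $c_i\in G$. On $Z$ we have $c_i=a_i$ and $h^{-1}c_ih=b_i$. Hence $\bar c\in U\cap h.U'$.
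\end{proof}

\begin{theorem}\label{th:pos}
Suppose that every neighborhood of the identity in $G$ contains an open extremal subgroup. If $\BB$ is an FD family and $H=G_\BB$ is extremal, then $H$ has ample generics.
\end{theorem}

\begin{proof}
We apply Lemma \ref{le:baire} to the action of $H$ on $H^n$. This action is topologically transitive by Lemma \ref{le:trans} with $W=N=H$ and $g_i=\Id$.

Let $V\subseteq H$ be a neighborhood of the identity, and let $O\subseteq H^n$ be non-empty and open. Choose a finite $Y\subseteq X$ and $\varepsilon>0$ such that $V$ contains the stabilizer of $\{B(y,\varepsilon):y\in Y\}$. By Corollary \ref{co:fin}, some $\bar g\in O$ preserves a finite set $Z\supseteq Y$. The stabilizer $W$ of $\{B(z,\varepsilon):z\in Z\}$ is then contained in $V$ and normalized by each $g_i$.

Let $N$ be the group generated by all extremal subgroups of $W$. It is open by our assumption, and each $g_i$ normalizes it, because conjugates of extremal groups are extremal. It is also extremal: a ball with a finite $N$-orbit has a finite orbit under each of the generating subgroups, and so is preserved by all of them. By Lemma \ref{le:trans}, $W$, and hence $V$, is topologically transitive on the open set
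\[ O'=O\cap(g_1N\times\dots\times g_nN), \]
which contains $\bar g$.
\end{proof}

\begin{theorem}\label{th:neg}
Let $\BB$ be an FD family. If $W=G_\BB$ has a somewhere dense conjugacy class, then $G_{\BB'}$ is extremal for some FD family $\BB'$ strengthening $\BB$.
\end{theorem}

\begin{proof}
Let a conjugacy class of $W$ be dense in a non-empty open $O\subseteq W$. Fix $g\in O$ and a finite $Y\subseteq X$ such that every isometry agreeing with $g$ on $Y$ is in $O$.

Call a non-trivial swap $t\in W$ \emph{special} if the $W$-orbit $\Omega$ of the two balls it exchanges is finite. The members of $\Omega$ are pairwise disjoint, so $t$ acts on $\Omega$ as a transposition. The sign of the permutation induced on $\Omega$ is a continuous homomorphism $W\to\{\pm1\}$. It is constant on conjugacy classes, hence on $O$. Therefore $gt\notin O$, which means that $t$ moves a point of $Y$.

It follows that a family of special swaps with pairwise disjoint supports has at most $|Y|$ members. Let $t_1,\dots,t_m$ be such a family with $m\geq0$ as large as possible, and let $t_j$ exchange the balls $B_j$ and $C_j$. The stabilizer $W'$ of
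\[ \BB\cup\{B_1,C_1,\dots,B_m,C_m\} \]
has finite index in $W$. It equals $G_{\BB'}$ for an FD family $\BB'$, and we claim that it is extremal.

Suppose that some $w\in W'$ moves a ball $E$ whose $W'$-orbit is finite. Fix $x\in E$ and put $r=d(x,wx)$. The $W$-orbit of $E$ is finite, and hence so is that of the ball $B(x,r)\supseteq E$. Thus $t=w_x$ is a special swap, and $t\in W'$ by \eqref{eq:swap}. By the maximality of $m$, the support of $t$ meets the support of some $t_j$, say at a point $z\in B_j$. Since $t$ preserves $B_j$, the distance $r=d(z,tz)$ is less than the radius of $B_j$. So the whole support of $t$ lies in $B_j$. But then $t$ and $t_jtt_j$ are special swaps supported in $B_j$ and $C_j$, respectively. Replacing $t_j$ with these two contradicts the maximality of $m$.
\end{proof}

\begin{theorem}[Malicki]\label{th:main}
Let $X$ be a Polish ultrametric space, and consider the condition
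\begin{enumerate}
\item[$(*)$] each FD family is strengthened by some FD family $\BB'$ for which $X$ has the $\BB'$-extremality property.
\end{enumerate}
If $(*)$ holds, then the open subgroups with ample generics form a neighborhood basis at the identity of $\Iso(X)$. If $(*)$ fails, then no open subgroup of $\Iso(X)$ has a comeager conjugacy class.
\end{theorem}

\begin{proof}
Under $(*)$, the extremal groups $G_\BB$ form a neighborhood basis at the identity, and each of them has ample generics by Theorem \ref{th:pos}.

Suppose now that an open $V\leq G$ has a comeager conjugacy class, and let $\BB$ be an FD family. After strengthening $\BB$, we may assume that $W=G_\BB\leq V$. As $W$ has countable index in $V$, the comeager class is a countable union of orbits under conjugation by $W$. One of them is non-meager in $W$, and so it is a somewhere dense conjugacy class of $W$. Theorem \ref{th:neg} now gives the family $\BB'$ required by $(*)$.
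\end{proof}

\section{An application}

The argument also shows which stabilizers have ample generics, a fact implicit in \cite{Ma}. The case $\BB=\emptyset$ concerns $\Iso(X)$ itself.

\begin{corollary}
For an FD family $\BB$, the following are equivalent:
\begin{enumerate}
\item $G_\BB$ has ample generics;
\item $G_\BB$ has a comeager conjugacy class;
\item $G_\BB$ is extremal and $(*)$ holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Theorem \ref{th:pos}. Assume (2). Then $(*)$ holds by Theorem \ref{th:main}. The kernel of the action of $G_\BB$ on a finite orbit of balls is a clopen normal subgroup. It meets the comeager class, so it contains this class, and hence equals $G_\BB$. Thus $G_\BB$ is extremal.
\end{proof}

\end{document}
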